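\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\kb}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\zG}{\Gamma}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\zL}{\Lambda}
\newcommand{\za}{\alpha}
\newcommand{\zg}{\gamma}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calj}{\mathcal{J}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
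\newcommand{\cmp}{\textup{CMP}\,}
\newcommand{\scmp}{\underline{\textup{CMP}}\,}

\begin{document}

\title[Radical patterns and their algebras]{Finite Cohen-Macaulay type in Gorenstein dimension one: radical patterns and their algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schiffler and Serhiyenko described the stable syzygy categories of dimer tree algebras and their skew group algebras by checkerboard patterns. We attach a pattern to every finite-dimensional algebra of Gorenstein dimension at most one and finite Cohen-Macaulay type, and we determine exactly which patterns occur. In characteristic different from two, the pattern determines the algebra and its whole syzygy category. This classifies these algebras up to isomorphism, and the restriction on the characteristic is sharp. For 2-cluster categories of types $\mathbb A$, $\mathbb D$ and $\mathbb E$ the classification holds in every characteristic, all the algebras are Jacobian, and the checkerboard model applies to all of them. We also disprove two conjectures on the $\tau$-rigidity of syzygies.
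\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A dimer tree algebra $A$ is the Jacobian algebra of a quiver with potential whose dual graph is a tree. Schiffler and Serhiyenko associated to $A$ a $2N$-gon $\mathcal S$ with a checkerboard pattern \cite{SS1,SS2}. If a group $G$ of order two acts admissibly on $A$, preserving the potential, they also associated a punctured $N$-gon $\mathcal P$ to the skew group algebra $AG$ \cite{SS3}. Their main results are the equivalences
\begin{equation}\label{eq SS}
\scmp A\cong \textup{Diag}\,\mathcal S\cong\calc^2_{\mathbb A_{N-2}},\qquad
\scmp AG\cong \textup{Arc}\,\mathcal P\cong\calc^2_{\mathbb D_{(N+1)/2}}
\end{equation}
between stable Cohen-Macaulay categories, categories of curves, and 2-cluster categories. The lines of the pattern are the radicals of the indecomposable projective modules, and crossings with these lines give projective presentations.

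These results concern two particular families. Algebras of types $\mathbb D$ and $\mathbb E$ outside both families appear in \cite[Section 7]{SS3}. The classification of the 2-Calabi-Yau tilted algebras of finite Cohen-Macaulay type is stated as a goal in \cite{SS4}. All of these algebras have Gorenstein dimension at most one \cite{KR}.

In this paper we keep only that last hypothesis, and we also prove a converse. A \emph{radical pattern} records the position of the modules $\rad P(i)$ in a finite translation quiver of Dynkin tree class. We impose two explicit conditions on it. The pattern is \emph{admissible} if every vertex has a nonzero morphism to a radical; in a polygon, this says that every curve crosses the pattern from left to right. It is \emph{nilpotent} if a certain determinant equals $1$. Our main result, Theorem~\ref{thm main}, is a bijection of isomorphism classes
\begin{equation}\label{eq main}
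\left\{\begin{array}{c}\text{basic algebras of Gorenstein dimension $\le 1$}\\ \text{and finite Cohen-Macaulay type}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{admissible nilpotent}\\ \text{radical patterns}\end{array}\right\}
\end{equation}
over any algebraically closed field of characteristic different from two. The pattern gives generators and relations for $\cmp A$ itself, whereas (\ref{eq SS}) describes only the stable category. In characteristic two the same patterns occur, and the algebra is determined by its pattern together with its stable category.

For 2-cluster categories of Dynkin type, the bijection holds in every characteristic. We show in Theorem~\ref{thm Jacobian} that the corresponding algebras are exactly the 3-preprojective algebras of finite Cohen-Macaulay type, so they are all Jacobian. Theorem~\ref{thm checkerboard} extends the checkerboard model of \cite[Theorem 6.5]{SS3} to each of them. The algebras in (\ref{eq SS}) are those whose patterns are the checkerboards of \cite{SS1,SS3}.

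Let us compare this with earlier work. For self-injective algebras, (\ref{eq main}) is the classification by configurations of Riedtmann and of Bretscher, L\"aser and Riedtmann \cite{Ri1,Ri2,BLR}. Our categories generalize the Nakajima categories of Keller and Scherotzke \cite{KS,Sc}, from whom we also take the idea of admissibility. Their classification of Frobenius models of $\cald^b(\kb\Delta)$ uses sets of vertices and assumes that the model is a mesh category. Here that property is the main point to be proved, and radicals may be repeated, decomposable, or partly projective. Enomoto \cite{En} gave an Auslander correspondence for Gorenstein algebras of finite Cohen-Macaulay type, in terms of algebras of finite global dimension. Iyama \cite{Iy} characterized Auslander-Reiten quivers in closely related settings. Lu and Zhu \cite{LZ} treated monomial algebras of Gorenstein dimension one by a gluing procedure similar to Proposition~\ref{prop gluing}.

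Section~\ref{sect nilpotent} contains practical tests for nilpotency, including a closed form in type $\mathbb A$. In section~\ref{sect examples} we give a sixteen-parameter family of type $\mathbb D_4$. We also give counterexamples to \cite[Conjecture 6.9]{SS3} and to the conjecture of \cite{SS1} that indecomposable syzygies over dimer tree algebras are $\tau$-rigid. We do not decide which patterns outside the 2-cluster case give 2-Calabi-Yau tilted algebras.

\section{Recollections}

Let $\kb$ be an algebraically closed field and $D=\Hom_\kb(-,\kb)$. Algebras are finite-dimensional, and modules are finitely generated right modules. We write $P(i)$ and $S(i)$ for the indecomposable projective and simple modules. Paths and morphisms are composed from left to right.

\subsection{Cohen-Macaulay modules}
Suppose that $A$ has Gorenstein dimension at most one, that is, injective dimension at most one on both sides. Then $\cmp A=\{M\mid \Ext^1_A(M,A)=0\}$ is the category of submodules of projective modules, and it is a Frobenius category. Its stable category $\scmp A$ is the singularity category of $A$, and it computes $\Ext^p_A$ between arbitrary modules for $p\ge2$ \cite{Bu}. The same holds for graded modules.

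Let $\calg$ be the class of basic algebras of Gorenstein dimension at most one such that $\cmp A$ has finitely many indecomposables. For $A\in\calg$, the category $\cmp A$ has almost split sequences \cite{AS}, and they induce the Auslander-Reiten triangles of $\scmp A$. We denote their translation by $\tau$. The sink map of $P(i)$ is the inclusion of $\rad P(i)$. Since $\cmp A$ is closed under images, irreducible maps are injective or surjective. Hence the Auslander-Reiten quiver has no loops.

\subsection{Dynkin translation quivers}\label{sect quivers}
Let $\Delta$ be a simply laced Dynkin diagram with Coxeter number $h$. Fix a \emph{level} function $\ell$ on the vertices of $\ZZ\Delta$ that increases by $1$ along arrows and by $2$ under $\tau^{-1}$. Each automorphism $\zg$ of $\ZZ\Delta$ raises levels by a constant $\ell(\zg)$. The mesh category $\kb(\ZZ\Delta)$ is the category of indecomposables of $\cald^b(\kb\Delta)$ \cite{Ha}. Paths of length greater than $h-2$ vanish in it. On objects we have $\ell([1])=h$ and $[2]=\tau^{-h}$.

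A \emph{Dynkin translation quiver} $\zG$ is a finite, possibly empty, disjoint union of translation quivers $\ZZ\Delta/\langle g\rangle$ with $\ell(g)>0$ and without loops. It has no multiple arrows. By \cite{XZ,Am1}, the Auslander-Reiten quiver of $\scmp A$ has this form for every $A\in\calg$. The automorphisms of $\ZZ\Delta$ are as follows.
\begin{itemize}
\item If $\ell(\zg)=2s$, then $\zg=\tau^{-s}\phi$, where $\phi$ is an automorphism of $\Delta$ with a fixed vertex.
\item If $\ell(\zg)$ is odd, then $\Delta=\mathbb A_{2r}$ and $\zg$ is a glide reflection.
\end{itemize}

For an arrow $\za\colon\tau X\to Y$ of $\zG$, let $\za^*$ be the arrow $Y\to X$. Thus $\za^{**}=\tau^{-1}\za$. The mesh category $\kb(\zG)$ is the path category $\kb\zG$ modulo the relations $q_X=\sum_{\za\colon\tau X\to Y}\za\za^*$. The next lemma is standard.

\begin{lemma}\label{lem rescale}
{\rm (a)} Relations $\sum_\za\lambda_\za\za\za^*$ on $\zG$ with all $\lambda_\za\ne0$ become multiples of the $q_X$ after rescaling the arrows.

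{\rm (b)} A $\kb$-linear automorphism of $\kb(\ZZ\Delta)$ that fixes the objects is isomorphic to the identity.
\end{lemma}
\begin{proof}
Add to the quiver an edge from $\tau X$ to $X$ for every $X$, and a triangle for every path $\za\za^*$. For $\ZZ\Delta$ this gives the contractible complex $\Delta\times\mathbb R$, on which $\langle g\rangle$ acts freely. In (a), the coefficients form a 2-cochain with values in $\kb^\times$ on a complex homotopy equivalent to a union of circles, so they form a coboundary. In (b), the automorphism multiplies the arrows by scalars. These extend to a 1-cocycle on $\Delta\times\mathbb R$, because the mesh relations are preserved, and this cocycle is a coboundary.
\end{proof}

\subsection{2-cluster categories and 3-preprojective algebras}\label{sect cluster}
For a disjoint union $\Delta$ of Dynkin diagrams, let $\calc^2_\Delta=\cald^b(\kb\Delta)/\tau^{-1}[2]$. Its indecomposables form the mesh category of a quiver $\zG^2_\Delta$, obtained by dividing each component of $\ZZ\Delta$ by $\tau^{h+1}$. Put $e(X,Y)=\dim\Ext^1_{\calc^2_\Delta}(X,Y)$. In types $\mathbb A$ and $\mathbb D$, the vertices of $\zG^2_\Delta$ are the 2-diagonals and the 2-arcs of Baur and Marsh \cite{BM1,BM2}, and $e$ is the directed crossing number \cite[Section 6.2]{SS3}.

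The \emph{3-preprojective algebra} of an algebra $\zL$ of global dimension at most two is the tensor algebra $\widetilde\zL=T_\zL\Ext^2_\zL(D\zL,\zL)$. Suppose that it is finite-dimensional. Then it is a Jacobian algebra \cite[Theorem 6.10]{Ke} and is 2-Calabi-Yau tilted \cite{Am2}. By \cite[Corollary 1.3]{IO}, the category $\scmp\widetilde\zL$ is the triangulated hull of $\cald^b(E)/\nu[-3]$ for an algebra $E$ of finite global dimension, where $\nu$ is the Serre functor.

\subsection{Traces on preprojective algebras}
Let $\Pi_\Delta$ be the preprojective algebra of $\Delta$, graded by path length. It is the mesh algebra of $\ZZ\Delta/\tau$. Write $HH_0(R)=R/[R,R]$. We need the following consequence of Schedler's computation over $\ZZ$.

\begin{thm}\cite[Theorem 13.1.1]{Sch}\label{thm Schedler}
Let $\operatorname{char}\kb\ne2$ and $n>0$. Then $HH_0(\Pi_\Delta)_n=0$, except possibly for $\Delta=\mathbb E_6,\mathbb E_7$ with $n=6$, and for $\Delta=\mathbb E_8$ with $n=6,10,18$.
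\end{thm}

Let $\operatorname{char}\kb\neq2$, and let $\phi$ be an automorphism of $\Delta$ of order two with a fixed vertex. Then the skew group algebra $\Pi_\Delta\langle\phi\rangle$ is graded Morita equivalent to $\Pi_{\Delta'}$. Here $\Delta'$ has type $\mathbb D,\mathbb A,\mathbb E_6$ when $\Delta$ has type $\mathbb A,\mathbb D,\mathbb E_6$, respectively \cite{RR,De}.

\section{Radical patterns and their algebras}

\subsection{The category of a pattern}
\begin{definition}
A \emph{radical pattern} $\pp$ consists of a Dynkin translation quiver $\zG$, a finite set $I$, and a finite multiset $r(i)$ of elements of $\zG_0\sqcup I$ for each $i\in I$. We write $\rho(i)$ for the part of $r(i)$ in $\zG_0$, and we call its members \emph{radical vertices}.

The pattern $\pp(A)$ of $A\in\calg$ consists of the Auslander-Reiten quiver of $\scmp A$, the vertex set of the quiver of $A$, and the multisets of indecomposable summands of the modules $\rad P(i)$.
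\end{definition}

We extend $\zG$ to a quiver $\tG$ with vertex set $\zG_0\sqcup I$. For each member $x$ of $r(i)$, add an arrow $a\colon x\to i$. If $x\in\zG_0$, also add an arrow $a^*\colon i\to\tau^{-1}x$. If $x\in I$, we call $a$ a \emph{free arrow}. For $X\in\zG_0$, the map $\za\mapsto\za^*$ is now a bijection from the arrows of $\tG$ starting at $\tau X$ to those ending at $X$. Put
\[\tilde q_X=\sum_{\za\colon\tau X\to Y\textup{ in }\tG}\za\za^*,\qquad \calr=\calr(\pp)=\kb\tG/(\tilde q_X\mid X\in\zG_0).\]
Let $J$ denote the ideal generated by the arrows. For $\pp=\pp(A)$, the quiver $\tG$ is the Auslander-Reiten quiver of $\cmp A$.

Let $M_{xy}$ be the number of arrows $x\to y$ in $\tG$. Let $T$ be the matrix of the same size with $T_{\tau X,X}=1$ for $X\in\zG_0$ and all other entries zero.

\begin{definition}
The pattern $\pp$ is \emph{admissible} if for every $X\in\zG_0$ there is a radical vertex $\rho$ with $\kb(\zG)(X,\rho)\ne0$. It is \emph{nilpotent} if $\det(1-tM+t^2T)=1$ in $\ZZ[t]$.
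\end{definition}

By Serre duality, admissibility is equivalent to the same condition with $\kb(\zG)(\rho,X)\neq0$. The quiver $\tG^{op}$ comes from a pattern on $\zG^{op}$ with radical vertices $\tau^{-1}\rho$. This opposite pattern is therefore admissible whenever $\pp$ is.

\begin{prop}\label{prop exact}
Let $\pp$ be admissible. For all $Z\in\tG_0$, $X\in\zG_0$ and $i\in I$, the sequences
\begin{gather}
0\to\calr(Z,\tau X)\to\bigoplus_{Y\to X}\calr(Z,Y)\to J(Z,X)\to0,\label{eq mesh}\\
0\to\bigoplus_{x\to i}\calr(Z,x)\to J(Z,i)\to0\label{eq proj}
\end{gather}
are exact. So are the dual sequences, which come from the opposite pattern.
\end{prop}
\begin{proof}
Exactly one relation ends at $X$, and none ends at $i$. This gives everything except the injectivity in (\ref{eq mesh}), and likewise for the dual sequences.

Consider the covariant functor $F=\calr(Z,-)$. For $Y\in\zG_0$, the dual of (\ref{eq mesh}) gives the first three terms of a projective resolution of the simple covariant functor $S_Y$. Applying $\Hom(-,F)$ yields
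\[F(Y)\to\bigoplus_{Y\to Y'}F(Y')\to F(\tau^{-1}Y),\]
which is exact in the middle. Thus $\Ext^1(S_Y,F)=0$ for all $Y\in\zG_0$.

Suppose that the injectivity fails. Then $S_{\tau X}$ embeds in $F$. The functor $L=D\kb(\zG)(-,\tau X)$, extended by zero on $I$, has finite length and socle $S_{\tau X}$. Its composition factors are of the form $S_Y$ with $Y\in\zG_0$. Hence the embedding extends to a map $L\to F$, which is injective. By admissibility, $L(\rho)\ne0$ for some member $\rho$ of some $\rho(i)$. The arrow $\rho\to i$ annihilates $L(\rho)\subset F(\rho)$, since $L(i)=0$. This contradicts (\ref{eq proj}).
\end{proof}

\begin{corollary}\label{cor Hilbert}
If $\pp$ is admissible, then the matrix Hilbert series of $\calr$ is $(1-tM+t^2T)^{-1}$. Hence $\calr$ is finite-dimensional if and only if $\pp$ is nilpotent.\qed
\end{corollary}

\subsection{The algebra of a pattern}
Let $A(\pp)$ be the algebra whose right modules are the contravariant functors on the full subcategory of $\calr$ with object set $I$. For an object $X$ of $\calr$, let $X^\wedge=\calr(-,X)$, and let $\overline X$ be its restriction to $I$. We use the same notation for direct sums.

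\begin{thm}\label{thm existence}
Let $\pp$ be admissible and nilpotent. Then $A=A(\pp)$ lies in $\calg$, the functor $X\mapsto\overline X$ identifies $\calr(\pp)$ with the category of indecomposables of $\cmp A$, and $\pp(A)\cong\pp$.
\end{thm}
\begin{proof}
Call a finite-dimensional contravariant functor on $\calr$ a \emph{$\zG$-module} if it vanishes on $I$. The sequence (\ref{eq mesh}) gives a projective resolution of the simple $\zG$-module at $X$, and $\Hom(-,Z^\wedge)$ turns it into the dual sequence. Therefore, for every $\zG$-module $L$,
\begin{equation}\label{eq Ext}
\Hom(L,Z^\wedge)=\Ext^1(L,Z^\wedge)=0\ \textup{ for all }Z,\qquad \Ext^2(L,i^\wedge)=0\ \textup{ for }i\in I.
\end{equation}
Let $K$ be the right adjoint of the restriction to $I$. It is left exact, and no module in its image has a nonzero $\zG$-submodule. The kernel and cokernel of the unit $Z^\wedge\to K\overline Z$ are $\zG$-modules, so the unit is invertible by (\ref{eq Ext}). Thus $Z\mapsto\overline Z$ is fully faithful.

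Its image is closed under submodules. Indeed, let $U\subset\overline X$. Then $V=X^\wedge/KU$ embeds in $K(\overline X/U)$, so it has no nonzero $\zG$-submodule. Compute $\operatorname{Tor}_2(V,S)$ for the simple covariant functors $S$ from the dual sequences. It vanishes for $S=S_i$. For $S=S_{\tau Y}$ it is the socle of $V$ at $Y$, which also vanishes. Hence $V$ has projective dimension at most one. So $KU$ is projective, and $U$ lies in the image.

Conversely, each $\overline X$ embeds in a projective module. For if $w\in\calr(i,X)$ is nonzero and $X\in\zG_0$, then $w\za\neq0$ for some arrow $\za$, by (\ref{eq mesh}). Since $J$ is nilpotent, repeating this step leads to a vertex of $I$. The image thus consists exactly of the submodules of projective modules.

Now take an exact sequence $0\to\overline Y\to\overline P\to\overline X\to0$ with $\overline P$ projective. Applying $K$ gives an exact sequence $0\to Y^\wedge\to P^\wedge\to X^\wedge\to L\to0$, where $L$ is a $\zG$-module. Hence $\Ext^1_A(\overline X,P(i))\cong\Ext^2(L,i^\wedge)=0$. Every syzygy is of the form $\overline X$, so $A_A$ has injective dimension at most one. The opposite pattern gives the same bound on the other side.

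Finally, (\ref{eq mesh}) restricts to the almost split sequence ending at $\overline X$, and (\ref{eq proj}) gives $\rad P(i)=\bigoplus_{x\in r(i)}\overline x$.
\end{proof}

\section{Nilpotent patterns}\label{sect nilpotent}

All patterns in this section are admissible.

\subsection{Reduction to plain patterns}
We call a pattern \emph{plain} if every $r(i)$ is a single vertex of $\zG$. Such a pattern amounts to a multiplicity function $c\colon\zG_0\to\ZZ_{\ge0}$, and its algebra is a product over the components of $\zG$. Every pattern $\pp$ has an underlying plain pattern, where $c(X)$ is the total multiplicity of $X$ in the $\rho(i)$. The quiver of $\pp$ is obtained from that of $c$ by identifying vertices outside $\zG$, and then adding vertices and free arrows.

\begin{prop}\label{prop gluing}
Choose a basis of paths for the ideal $J$ of $\calr(c)$. The ideal $J$ of $\calr(\pp)$ has as a basis the composable words in these paths and the free arrows in which no two consecutive letters are composable in $\calr(c)$. In particular, $\pp$ is nilpotent if and only if $c$ is nilpotent and these words have boundedly many letters.
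\end{prop}
\begin{proof}
Cut each path at its free arrows, and wherever two consecutive arrows are not composable in the quiver of $c$. This decomposes the path category into a direct sum of tensor products. The terms of $\tilde q_X$ are paths in the quiver of $c$ with endpoints in $\zG$. Hence each relation acts within a single tensor factor.
\end{proof}

\subsection{The transfer matrix}
Let $c$ be a plain pattern on $\zG=\ZZ\Delta/\langle g\rangle$. Regard $c$ as a function on $\ZZ\Delta$, and let $\widehat\calr_c$ be the corresponding covering of $\calr(c)$. The proof of Proposition~\ref{prop exact} applies to every admissible function on $\ZZ\Delta$, periodic or not. For a vertex $Z$ of $\ZZ\Delta$, the function $f=\dim\widehat\calr_c(Z,-)$ therefore satisfies
\begin{equation}\label{eq knit}
f(\tau^{-1}X)=\sum_{X\to Y\textup{ in }\ZZ\Delta}f(Y)+(c(X)-1)f(X)
\end{equation}
whenever $\tau^{-1}X\ne Z$. Let $\Sigma$ be the slice of vertices of level $0$ or $1$. Any function on $\Sigma$ extends uniquely to a solution $f$ of (\ref{eq knit}) on the vertices of nonnegative level. For a positive power $\zg$ of $g$, the \emph{transfer matrix} $K_c(\zg)$ is the linear map $f|_\Sigma\mapsto f(\zg-)|_\Sigma$. Its size is the rank of $\Delta$, and it is a power of $K_c(g)$.

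\begin{prop}\label{prop transfer}
{\rm (a)} The pattern $c$ is nilpotent if and only if the matrix $K_c(g)$ is nilpotent.

{\rm (b)} The pattern $c$ is nilpotent if and only if $\min(c,2)$ is. Hence the admissible nilpotent plain patterns on $\zG$ form finitely many families, in each of which some multiplicities range freely over the integers $\ge2$.
\end{prop}
\begin{proof}
(a) The pattern is nilpotent if and only if all the functions $\dim\widehat\calr_c(Z,-)$ have finite support. Each of them is eventually a solution of (\ref{eq knit}). Those with $Z\in\Sigma$ span all solutions, since their restrictions to $\Sigma$ form a unitriangular matrix.

(b) By (\ref{eq knit}), the number $\dim\widehat\calr_c(Z,Y)$ depends on finitely many values of $c$ on $\ZZ\Delta$, and it is an affine function of each. It is also nondecreasing, because lowering $c$ replaces $\widehat\calr_c$ by a quotient. If it vanishes for $c(X)=2$, then it vanishes for $c(X)=1$, and hence for all $c(X)\ge1$. Now raise the values one at a time.
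\end{proof}

The next lemma is the reason why the characteristics $3$ and $5$ are not exceptions in our main theorem. Let $K_0(\zg)$ be the transfer matrix of (\ref{eq knit}) for $c=0$. It is the transpose of the action of $\zg$ on the Grothendieck group of $\cald^b(\kb\Delta)$.

\begin{lemma}\label{lem trace}
If $c$ is nilpotent and $\zg\in\langle g\rangle$ satisfies $0<\ell(\zg)\le h$, then $\operatorname{tr}K_0(\zg)\le0$.
\end{lemma}
\begin{proof}
Order the vertices $X$ with $0\le\ell(X)<\ell(\zg)$ by increasing level. We pass from $\Sigma$ to $\zg\Sigma$ by replacing each $X$ in turn by $\tau^{-1}X$. The linear map of one such step is the map for $c=0$, plus $c(X)$ times the rank one map $f\mapsto f(X)\,\mathbf 1_{\tau^{-1}X}$. Expanding the product of these steps gives
\[\operatorname{tr}K_c(\zg)=\operatorname{tr}K_0(\zg)+\sum_{p\ge1}\ \sum_{X_1<\dots<X_p}\ \prod_{k=1}^p c(X_k)\,\chi_{X_k}(X_{k+1}),\qquad X_{p+1}=\zg X_1 .\]
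Here $\chi_X$ is the solution for $c=0$ that equals $\mathbf 1_{\tau^{-1}X}$ on the slice reached after the step at $X$.

Put $Z=\tau^{-1}X$. The function $\dim\kb(\ZZ\Delta)(Z,-)$ has the same values as $\chi_X$ on that slice. It is additive on all meshes except those ending at $Z$ and $Z[1]$. So, from that slice on, it agrees with $\chi_X$ at all levels below $\ell(Z)+h$. Since $\ell(X_{k+1})-\ell(X_k)\le h$, every factor in the sum is nonnegative. Finally $\operatorname{tr}K_c(\zg)=0$, by Proposition~\ref{prop transfer}.
\end{proof}

\subsection{Dynkin type $\mathbb A$}
Identify the vertices of $\ZZ\mathbb A_{h-1}$ with the integer intervals $[a,b]$ such that $0<b-a<h$, so that an arrow increases $a$ or $b$ by one. Let $C$ be the multiset that contains $c(X)$ copies of each interval $X$.

\begin{prop}
The pattern $c$ is not nilpotent if and only if there is a partition $C=L\sqcup U$ such that
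\begin{itemize}
\item[(i)] the sets $(a,b]$ with $[a,b]\in L$ cover $\ZZ$,
\item[(ii)] the sets $(b-h,a]$ with $[a,b]\in U$ cover $\ZZ$,
\item[(iii)] no interval of $U$ is properly contained in an interval of $L$.
\end{itemize}
\end{prop}
\begin{proof}
Draw $[a,b]$ as the point $(a,b)$, and the mesh starting there as a unit square. If $c(X)\ge1$, use the mesh relation to eliminate one of the $c(X)$ paths from $X$ to $\tau^{-1}X$ through $I$. Draw the others as diagonal arrows of the square. The remaining relations say that squares with $c=0$ anticommute, and that paths meeting the boundary lines $b=a$ or $b=a+h$ vanish.

Place $c(X)$ punctures in the square of $X$ so as to separate its $c(X)+1$ paths. A path is then nonzero if and only if it cannot be moved onto the boundary across unpunctured squares. By K\"onig's lemma, $c$ is not nilpotent if and only if some bi-infinite path has this property.

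A bi-infinite path divides the punctures into the set $L$ on the side of the line $b=a$ and its complement $U$, and (iii) holds. The path can be moved onto $(x,x)$ if and only if no puncture of $L$ has $a<x\le b$. It can be moved onto $(x,x+h)$ if and only if no puncture of $U$ has $b-h<x\le a$. This shows that the conditions are necessary.

Conversely, suppose that (i)--(iii) hold. Consider the union of the unit squares at all $(a',b')$ such that $a'\ge a$ and $b'\le b$ for some $[a,b]\in L$. Follow its boundary, using a diagonal arrow in each square that has punctures of both kinds. This path separates $L$ from $U$. By (i) and (ii), it neither meets the boundary lines nor can be moved onto them.
\end{proof}

\section{The classification}

Throughout this section, let $A\in\calg$ and $\pp=\pp(A)$.

\subsection{Lifting relations from the stable category}
By \emph{deformed mesh relations} we mean elements $m_X=\sum_{\za}f_\za\za^*$ of $\kb\zG$, where $\za$ runs over the arrows of $\zG$ starting at $\tau X$, and $f_\za$ is $\za$ plus a combination of longer parallel paths. We say that $m$ is \emph{realized} if the arrows of $\zG$ can be represented by irreducible maps such that all $m_X$ vanish in $\scmp A$. The Auslander-Reiten triangles and Lemma~\ref{lem rescale}(a) show that some $m$ is realized. Put $f_a=a$ for the arrows $a$ from $\zG$ to $I$. Let $\tilde m_X=\sum f_\za\za^*$, summed over all arrows of $\tG$ starting at $\tau X$.

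\begin{prop}\label{prop lift}
If $m$ is realized, then the category of indecomposables of $\cmp A$ is isomorphic to $\kb\tG/((\tilde m_X\mid X\in\zG_0)+J^n)$ for all large $n$.
\end{prop}
\begin{proof}
Call a functor $\pi\colon\kb\tG\to\cmp A$ a \emph{presentation} if it sends each vertex to the corresponding module and the arrows to bases of the spaces of irreducible maps. The radical of $\cmp A$ is nilpotent, so a presentation is full and vanishes on a power of $J$. Let $\nn_n$ be the span of the paths of length at least $n$ that meet $I$.

\emph{Step 1: there is a presentation with all $\pi(\tilde m_X)\in\pi(\nn_3)$.}
On $\zG$, lift maps that realize $m$. Choose bases of irreducible maps for the arrows starting in $I$. Then $(\pi\za^*)_\za$ is a sink map of $X$; let $(f'_\za)_\za$ be its kernel. In the stable category, $(\pi f_\za)_{\za\in\zG_1}$ factors through $(f'_\za)_{\za\in\zG_1}$ by an endomorphism of $\tau X$. If this family is nonempty, the endomorphism is invertible, because $\pi f_\za$ is irreducible. So we may assume that $\pi f_\za-f'_\za$ factors through a projective module for all $\za\in\zG_1$. Set $\pi(a)=f'_a$ for the arrows $a$ from $\tau X$ to $I$. Then
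\[\pi(\tilde m_X)=\sum_{\za\in\zG_1}(\pi f_\za-f'_\za)\,\pi\za^*\in\pi(\nn_3).\]

\emph{Step 2: there is a presentation with all $\pi(\tilde m_X)=0$.}
Write $\tilde q=\sum_X\tilde q_X$ and $\tilde m=\sum_X\tilde m_X$. For a path $\za w$ from $\tau X$ to $X$, let $\delta$ be the derivation of $\kb\tG$ that sends $\za^*$ to $w$ and all other arrows to zero. Then
\begin{equation}\label{eq rotate}
\delta\tilde q=\za w+w\,\tau^{-1}\za\quad\textup{if }\za\in\zG_1,\qquad\quad \delta\tilde q=\za w\quad\textup{if $\za$ ends in $I$}.
\end{equation}
If $\za\in\zG_1$ and $\za w$ meets $I$, then $w\,\tau^{-1}\za$ meets $I$ one step earlier. We use induction on the position of the first vertex in $I$. It shows that every path of length $n$ from $\tau X$ to $X$ that meets $I$ equals $\delta\tilde q$, for a derivation $\delta$ that sends the arrows into $\nn_{n-1}$.

Suppose that $\pi(\tilde m)\in\pi(\nn_n)$ with $n\ge3$. Choose such a $\delta$ with $\pi(\tilde m-\delta\tilde q)\in\pi(\nn_{n+1})$. Define a presentation $\pi'$ by $\pi'(\beta)=\pi(\beta-\delta\beta)$ for each arrow $\beta$. Then
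\[\pi'(\tilde m)\in\pi(\tilde m-\delta\tilde q+\nn_{n+1})=\pi(\nn_{n+1})=\pi'(\nn_{n+1}).\]
The last equality holds because the substitution preserves $\nn_{n+1}$ and is unipotent modulo every power of $J$. After finitely many repetitions, $\pi(\tilde m)=0$.

\emph{Step 3: the kernel $N$ of $\pi$.}
The family $(\pi f_\za)_\za$ consists of irreducible maps, and its composition with the sink map $(\pi\za^*)_\za$ is zero. Hence it is a kernel of that sink map. Let $x=\sum x_\za\za^*\in N$ end at $X\in\zG_0$. There is then an element $y$ with $\pi x_\za=\pi(yf_\za)$ for all $\za$. Thus
\[x=y\,\tilde m_X+\sum_\za(x_\za-yf_\za)\za^*\in(\tilde m_X)+NJ.\]
If $x\in N$ ends in $I$, then $x\in NJ$, since the sink map is injective. Iterating gives the result.
\end{proof}

The proof of the next lemma includes a case of the radical layers theorem of \cite{IT,Iy}.

\begin{lemma}\label{lem pattern}
The pattern $\pp(A)$ is admissible and nilpotent.
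\end{lemma}
\begin{proof}
Let $X\in\zG_0$, and let $\iota\colon X\to P$ be a left approximation by a projective module. It is injective, and its image lies in $\rad P$. If the map $X\to\rad P$ factored through a projective module, we would have $\iota=\iota u$ for a nilpotent endomorphism $u$ of $P$. This is impossible, so $\pp$ is admissible.

Let $\calj$ be the radical of $\cmp A$. Put $d_n(Z,X)=\dim(\Hom/\calj^{n})(Z,X)$ and $d'_n(Z,X)=\dim(\calr/J^{n})(Z,X)$, both zero for $n\le0$. The lowest term of $\tilde m_X$ is $\tilde q_X$, so Proposition~\ref{prop lift} gives $d_n\le d'_n$. For $n\ge1$, the sink map of $X$ gives
\[d_n(Z,X)\ge\delta_{Z,X}+\sum_{Y\to X}d_{n-1}(Z,Y)-d_{n-2}(Z,\tau X),\]
where the last term is omitted if $X\in I$. For $d'$ this is an equality, by Proposition~\ref{prop exact}. Hence $d_n=d'_n$ by induction. So $\calr$ is finite-dimensional, and Corollary~\ref{cor Hilbert} applies.
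\end{proof}

\subsection{The stable category is a mesh category}
We now remove the deformation. The obstructions are classes in $HH_0$ of a preprojective algebra, as in Kaplan's work on multiplicative preprojective algebras \cite{Ka}. Such classes exist in characteristics $3$ and $5$. We show that they belong to translation quivers that carry no admissible nilpotent pattern.

\begin{prop}\label{prop standard}
Suppose that $\operatorname{char}\kb\ne2$, or that $\ell(g)>h-4$ for every component $\ZZ\Delta/\langle g\rangle$ of $\zG$. Then the mesh relations $q_X$ are realized.
\end{prop}
\begin{proof}
We treat one component at a time. For $n\ge3$, consider the span of all paths of length $n$ from a vertex $\tau X$ to $X$. Let $V_n$ be its quotient by the mesh relations and by the \emph{rotations} $\za w\equiv-w\,\tau^{-1}\za$.

It suffices to show that all $V_n$ vanish. Indeed, let $q=\sum q_X$. Let $\pi\colon\kb\zG\to\scmp A$ be a choice of irreducible maps with $\pi(q)\in\rad^n$; one exists for $n=3$. Modulo $\rad^{n+1}$, we have $\pi(q)\equiv\pi(\epsilon)$ for a combination $\epsilon$ of paths of length $n$. If $V_n=0$, then (\ref{eq rotate}) gives $\epsilon=\delta q+\eta$, where $\delta$ is a derivation of degree $n-2$ and $\eta$ lies in the mesh ideal. Then $\pi(\eta)\in\rad^{2n-2}\subset\rad^{n+1}$. So the substitution $\beta\mapsto\beta-\delta\beta$ moves $\pi(q)$ into $\rad^{n+1}$, and we can repeat.

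Assume that $V_n\ne0$. Then $n\le h-2$, and there is a unique $\zg\in\langle g\rangle$ with $\ell(\zg)=n-2$. In particular $\ell(g)\le h-4$, so $\operatorname{char}\kb\neq2$. The paths spanning $V_n$ lift to paths in $\ZZ\Delta$ from a vertex $Y$ to $\tau^{-1}\zg Y$. Rotating $n$ times shows that
\begin{equation}\label{eq tau}
w\equiv(-1)^n\tau^{-1}w\quad\textup{in }V_n.
\end{equation}

\emph{Case 1: $n$ is odd.} Then $\Delta$ has type $\mathbb A$ and $\zg$ is a glide reflection. Write a path as its starting vertex followed by a word in upward steps $u$ and downward steps $d$. The mesh relations say that $ud=-du$. A rotation moves the first letter to the end and replaces it by the other letter. So $V_n$ is spanned by paths $w=(Y;udv)$. Two rotations give
\[w\equiv(\tau^{-1}Y;vdu)=(-1)^{n-1}(\tau^{-1}Y;udv)=\tau^{-1}w .\]
Together with (\ref{eq tau}), this gives $2w\equiv0$, a contradiction.

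\emph{Case 2: $n=2s+2$ is even.} Then $\zg=\tau^{-s}\phi$. By (\ref{eq tau}), the class of a lifted path is invariant under $\tau$, and therefore also under $\phi$. For a path $w$ of length $n$ in $\Pi_\Delta$ from $x$ to $\phi x$, choose a lift starting at some $Y$. Let $[w]$ be $(-1)^{\ell(Y)}$ times its class in $V_n$. Then
\[[\phi w]=[w]\qquad\textup{and}\qquad[\za v]=[v\,\phi(\za)].\]
Send $w\otimes\phi$ to $[w]$ for these paths, and send all other tensors of a path and a group element to zero. By the two identities, this map vanishes on commutators. It therefore induces a surjection $HH_0(\Pi_\Delta\langle\phi\rangle)_n\to V_n$.

If $\phi$ has order at most two, then Theorem~\ref{thm Schedler} and the paragraph after it leave the cases of type $\mathbb E$ in the table below. If $\phi$ has order three, then $\Delta=\mathbb D_4$ and $n\le4$, so $s=1$.
\[
\begin{array}{c|c|c|c|c|c}
\Delta&\mathbb D_4&\mathbb E_6&\mathbb E_6&\mathbb E_7&\mathbb E_8\\ \hline
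\zg&\tau^{-1}\phi&\tau^{-2}&\tau^{-2}\phi&\tau^{-2}&\tau^{-2},\ \tau^{-4},\ \tau^{-8}\\ \hline
\operatorname{tr}K_0(\zg)&2&1&3&1&1
\end{array}
\]
The traces in type $\mathbb E$ follow from the Coxeter polynomials $\Phi_3\Phi_{12}$, $\Phi_2\Phi_{18}$ and $\Phi_{30}$, where $\Phi_k$ is the cyclotomic polynomial. In $\mathbb E_6$ we also use that $\tau^{-2}\phi=\tau^4[1]$ and that $[1]$ acts as $-1$. In $\mathbb D_4$, with values $x^1,x^2,x^3$ at the leaves and $y$ at the center, the map is $x^k\mapsto y-x^{k+1}$, $y\mapsto2y-x^1-x^2-x^3$, which has trace $2$.

By Lemma~\ref{lem pattern} and Proposition~\ref{prop gluing}, our component carries an admissible nilpotent plain pattern. All traces in the table are positive, which contradicts Lemma~\ref{lem trace}.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm main}
{\rm (a)} In any characteristic, the patterns of the algebras in $\calg$ are exactly the admissible nilpotent radical patterns.

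{\rm (b)} Let $\operatorname{char}\kb\ne2$. Then $A\mapsto\pp(A)$ and $\pp\mapsto A(\pp)$ are mutually inverse bijections between the isomorphism classes of algebras in $\calg$ and the isomorphism classes of admissible nilpotent radical patterns. The category of indecomposables of $\cmp A$ is $\calr(\pp(A))$.

{\rm (c)} In characteristic two, {\rm (b)} holds for the patterns whose components all satisfy $\ell(g)>h-4$. Two algebras with the same arbitrary pattern are isomorphic if there is a $\kb$-linear equivalence of their stable categories that is the identity on $\zG_0$.
\end{thm}
\begin{proof}
Part (a) is Theorem~\ref{thm existence} together with Lemma~\ref{lem pattern}. Part (b) and the first claim of (c) follow from (a) and Propositions~\ref{prop standard} and~\ref{prop lift}, since $A$ is recovered from the full subcategory of $\cmp A$ on the $P(i)$. For the last claim, the two algebras realize the same deformed mesh relations, and Proposition~\ref{prop lift} applies.
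\end{proof}

Part (b) fails in characteristic two. Riedtmann's nonstandard self-injective algebras \cite{Ri2} have the same Auslander-Reiten quivers as their standard forms, and hence the same patterns.

\section{Checkerboard patterns in 2-cluster categories}

The quivers $\zG^2_\Delta$ have $\ell(g)=2h+2$. So Theorem~\ref{thm main} classifies their algebras in every characteristic.

\subsection{The algebras are Jacobian}
The argument for (b)$\Rightarrow$(c) below is modeled on the characterization of higher preprojective algebras by Amiot and Oppermann \cite{AO}. The implication (c)$\Rightarrow$(a) is a short consequence of \cite{IO}.

\begin{thm}\label{thm Jacobian}
The following are equivalent for a basic algebra $A$.
\begin{itemize}
\item[(a)] $A$ has Gorenstein dimension at most one, and $\scmp A$ is triangle equivalent to $\calc^2_\Delta$ for a disjoint union $\Delta$ of Dynkin diagrams.
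\item[(b)] $A\cong A(\pp)$ for an admissible nilpotent pattern $\pp$ on some $\zG^2_\Delta$.
\item[(c)] $A$ is a 3-preprojective algebra of finite Cohen-Macaulay type.
\end{itemize}
In this case $A$ is Jacobian and 2-Calabi-Yau tilted, the diagram $\Delta$ is the same in {\rm (a)} and {\rm (b)}, and $\pp$ is unique up to isomorphism.
\end{thm}
\begin{proof}
(a)$\Rightarrow$(b) and the uniqueness follow from Theorem~\ref{thm main}.

(c)$\Rightarrow$(a). Let $E$ be as in section~\ref{sect cluster}. The orbit category of $\cald^b(E)$ is Hom-finite and has finitely many indecomposables. So each object of $\cald^b(E)$ maps nontrivially to only finitely many indecomposables. Such an algebra $E$ is derived equivalent to a product of path algebras of Dynkin type, see \cite{Kr}. This gives (a).

(b)$\Rightarrow$(c). Put $F=\tau^{-h-1}$ on each component. Lift the vertices of $\zG^2_\Delta$ to the fundamental domain $0\le\ell\le2h+1$ of $F$. The covering defines a grading of $\calr$ in which the arrows ending in $I$ have degree $0$ and all other arrows have degree $0$ or $1$. Thus $A$ is nonnegatively graded. Put $\zL=A_0$. Until the end of the proof, $\Hom$ and $\Ext$ over $A$ refer to graded modules.

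Every indecomposable graded Cohen-Macaulay module is a degree shift of some $\overline X$ \cite{GG}. So the graded stable category $\cald$ is $\kb$-linearly equivalent to $\cald^b(\kb\Delta)$. On objects, this equivalence respects $\tau$ and identifies the degree shift $(1)$ with $F$. It respects the Serre functor $\nu$, and hence also $[1]=\tau^{-1}\nu$ on objects. Therefore $\nu$ and $[3](-1)$ agree on objects. By Lemma~\ref{lem rescale}(b), they are isomorphic as $\kb$-linear functors.

In $\cald$ we have $S(i)\cong\rho(i)[1]$. Hence
\[\Ext^p_A(S(i),S(j)(-n))\cong\cald(\rho(i),F^{-n}\rho(j)[p])\]
for $p\ge2$. This also holds for $p=1$ and $n\ne0$, because the projective summands of $\rad P(i)$ are generated in degree $0$. A nonzero morphism between indecomposables of $\cald$ raises the level by a number between $0$ and $h-2$. For $p\le2\le n$, the difference of levels above is negative. Thus $A$ has generators and relations in degrees at most one, so $A\cong T_\zL A_1$. For $p=3$ and $n=0$, the difference is at least $h-1$. Since $\Ext_A$ and $\Ext_\zL$ agree on modules concentrated in degree $0$, the algebra $\zL$ has global dimension at most two.

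The module $A_{\ge1}$ is the syzygy of $\zL$. Serre duality gives isomorphisms of $\zL$-bimodules
\[D\Ext^2_\zL(D\zL,\zL)\cong\cald(\zL[2],D\zL[3](-1))\cong\sHom_A(A_{\ge1},D\zL(-1)).\]
A map $A_{\geq1}\to D\zL(-1)$ that factors through a projective module factors through a sum of copies of $A(-1)$. Now $\Ext^1_A(S(i),A(-1))\cong\Hom_A(\rad P(i),A(-1))=0$, because $\calr$ has no morphisms of negative degree. It follows that $\Hom_A(A_{\ge1},A(-1))\cong\Ext^1_A(\zL,A(-1))=0$. The stable Hom space above is therefore
\[\Hom_A(A_{\ge1},D\zL(-1))=\Hom_\zL(A_1,D\zL)=DA_1.\]
Hence $A_1\cong\Ext^2_\zL(D\zL,\zL)$ as bimodules, and $A\cong\widetilde\zL$.
\end{proof}

\subsection{Combinatorial interpretation}
Recall that $e$ is the directed crossing number in types $\mathbb A$ and $\mathbb D$. We regard $\rho(i)$ as the direct sum of its members. A pattern on $\zG^2_\Delta$ is admissible if and only if for every vertex $X$ there is an $i$ with $e(X,\rho(i))\ne0$.

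\begin{thm}\label{thm checkerboard}
Let $A=A(\pp)$ be any algebra as in Theorem~\ref{thm Jacobian}. There is an equivalence $\Psi\colon\calc^2_\Delta\to\scmp A$ with the following properties.
\begin{itemize}
\item[(a)] $\Psi\rho(i)$ is the nonprojective part of $\rad P(i)$. Moreover $\Psi(X[-1])\cong\Omega\Psi X$ and $\Psi(\tau X)\cong\tau\Psi X$.
\item[(b)] For indecomposable $X$, the minimal projective presentation of $\Psi X$ has the form
\[\bigoplus_iP(i)^{e(\rho(i),X)}\longrightarrow\bigoplus_iP(i)^{e(X,\rho(i))}\longrightarrow\Psi X\longrightarrow0.\]
\item[(c)] The number of arrows $i\to j$ in the quiver of $A$ is $e(\rho(i),\rho(j))$ plus the multiplicity of $j$ in $r(i)$.
\item[(d)] The dimensions of the Hom spaces between the indecomposables of $\cmp A$ are the entries of $(1-M+T)^{-1}$. These include all dimension vectors.
\end{itemize}
\end{thm}
\begin{proof}
Let $\Psi X=\overline X$. By Theorem~\ref{thm existence}, this is an equivalence that respects the radicals and $\tau$. It respects the Serre functor, and hence the shift on objects. This proves (a).

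Since $\overline X$ is indecomposable and not projective, no nonzero map from it to a simple module factors through a projective module. Thus $\Hom_A(\overline X,S(i))\cong\Ext^1_A(\overline X,\rad P(i))$, which has dimension $e(X,\rho(i))$. This gives the projective cover in (b). The other term is the projective cover of $\Omega\overline X$, and $e(X[-1],\rho(i))=e(\rho(i),X)$ by the 3-Calabi-Yau property. Part (c) follows by applying (b) to $\rad P(i)$. Part (d) is Corollary~\ref{cor Hilbert} at $t=1$.
\end{proof}

\subsection{Applications}
By (\ref{eq SS}), Theorem~\ref{thm main} applies to dimer tree algebras and to the basic versions of their skew group algebras. Each of them is therefore the algebra of its checkerboard pattern $c$, and $\calr(c)$ describes its unstable syzygy category.

The passage from type $\mathbb A$ to type $\mathbb D$ also extends beyond dimer trees. Let $N\ge7$ be odd, and let $G=\{1,\sigma\}$ act on the $2N$-gon by the half-turn. A $\sigma$-invariant function $c$ on the 2-diagonals descends to a function $\bar c$ on the 2-arcs of the punctured $N$-gon. Both loops $(i,i)^\pm$ receive the value of the corresponding diameter.

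\begin{corollary}
Let $\operatorname{char}\kb\ne2$. Then $c$ is admissible and nilpotent if and only if $\bar c$ is. In that case $G$ acts on $A(c)$, and $A(c)G$ is Morita equivalent to $A(\bar c)$. In particular $\scmp A(c)G\cong\calc^2_{\mathbb D_{(N+1)/2}}$. Every algebra of this type whose pattern is plain and invariant under the exchange of signs arises in this way.
\end{corollary}
\begin{proof}
Let $\sigma$ permute the arrows of the quiver of $c$, fixing the vertices of $I$ attached to diameters. It permutes the relations $\tilde q_X$. In the quiver of the basic version of $\calr(c)G$, the fixed vertices are doubled and the other orbits are identified \cite{RR,AP}. The result is the quiver of $\bar c$. At a fixed vertex $X$, the relation $\tilde q_X$ commutes with $\sigma$, so it splits into one relation for each sign. We obtain the relations of $\calr(\bar c)$ up to nonzero coefficients, which we remove by Lemma~\ref{lem rescale}(a) and by rescaling the arrows $a^*$.

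Thus $\calr(c)G$ is Morita equivalent to $\calr(\bar c)$, compatibly with the subcategories on $I$ and the quotients by them. This preserves finite dimension. It preserves admissibility, because the radical vertices of $c$ are invariant under $\sigma$ and those of $\bar c$ under the exchange of signs. The remaining claims follow from Theorem~\ref{thm Jacobian}.
\end{proof}

\section{Examples}\label{sect examples}

\subsection{Type $\mathbb A_1$}
The vertices of $\zG^2_{\mathbb A_1}$ are the three diameters of a hexagon. A plain pattern $(c_1,c_2,c_3)$ is admissible if and only if all $c_k\ge1$. Its transfer matrix is the number $\prod(c_k-1)$. So the algebras of type $\mathbb A_1$ with plain pattern are the algebras $A(1,a,b)$ with $a,b\ge1$. All other algebras of this type are obtained from them by Proposition~\ref{prop gluing}.

\subsection{A family of type $\mathbb D_4$}
Label the vertices of $\zG^2_{\mathbb D_4}$ by $x^k_n$ and $y_n$, for $k=1,2,3$ and $n\in\ZZ/7$, with arrows $x_n^k\to y_n\to x^k_{n+1}$. Put $c(x^k_0)=c(y_2)=1$, and put $c=0$ at $y_0,x^k_1,y_1,x^k_2$. Give $c$ arbitrary positive values at the other sixteen vertices.

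Each vertex with $c=0$ has a nonzero morphism to $y_2$, so $c$ is admissible. If $f$ solves (\ref{eq knit}) and $f(y_0)=\lambda$, then its values at $x^k_1,y_1,x^k_2,y_2,x^k_3,y_3$ are $\lambda,2\lambda,\lambda,\lambda,0,0$. So the transfer matrix is zero. We obtain a sixteen-parameter family of Jacobian algebras of type $\mathbb D_4$. If the three numbers $c(x^k_3)$ are distinct, then no exchange of two outer $\tau$-orbits preserves $c$. These algebras are therefore not among the skew group algebras of \cite{SS3}.

\subsection{Syzygies that are not $\tau$-rigid}
Let $\tau_A$ be the Auslander-Reiten translation of $\textup{mod}\,A$. For a minimal projective presentation $P_1\to P_0$ of $M$, the definition of $\tau_A$ gives
\begin{equation}\label{eq AR}
\dim\Hom(M,L)-\dim\Hom(L,\tau_AM)=\dim\Hom(P_0,L)-\dim\Hom(P_1,L).
\end{equation}

First let $A$ be the dimer tree algebra of \cite[Section 7.1]{SS3}, and let $M=\rad P(3)$. Its presentation is $P(4)\oplus P(2)\to P(1)\oplus P(5)$. The module $\sigma M=\rad P(3')$ has composition factors $1,5',2,4,3$. For $L=\sigma M$, the right side of (\ref{eq AR}) is $-1$. Hence $M\oplus\sigma M$ is not $\tau$-rigid, and \cite[Conjecture 6.9]{SS3} is false. By \cite[Proposition 6.8]{SS3}, the induced indecomposable syzygy over $AG$ is not $\tau$-rigid either.

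Next let $A$ be the dimer tree algebra whose quiver is the union of the eight oriented triangles
\[vy_0x_1,\quad vy_1x_1,\quad vy_1x_2,\quad vy_2x_2,\quad vy_2x_3,\qquad y_1x_1w_1,\quad y_1x_2w_2,\quad y_2x_2w_3 .\]
We write a path as its sequence of vertices. The boundary arrows give the zero relations
\[y_0x_1v,\quad x_1vy_0,\quad vy_2x_3,\quad x_3vy_2,\quad y_1x_1w_1,\quad w_1y_1x_1,\quad y_1x_2w_2,\quad w_2y_1x_2,\quad y_2x_2w_3,\quad w_3y_2x_2.\]
Each interior arrow identifies the two paths that complete it to a triangle. Thus $P(x_1)$ has composition factors $x_1,v,w_1,y_1,y_2,x_2$, and $P(x_2)$ has composition factors $x_2,v,w_2,w_3,y_0,y_1,y_2,x_1$.

Let $M\subset P(y_0)\oplus P(y_1)\oplus P(y_2)$ be the syzygy generated by
\[m_1=(y_0x_1,\,y_1x_1,\,0)\qquad\textup{and}\qquad m_2=(0,\,y_1x_2,\,y_2x_2).\]
Then $m_2A\cong P(x_2)$, and $M/m_2A$ has composition factors $x_1,v,w_1$. The relations between the generators are generated by $m_1\cdot x_1vy_1=0$ and $m_1\cdot x_1vy_2=m_2\cdot x_2vy_2$. So the minimal presentation of $M$ is $P(y_1)\oplus P(y_2)\to P(x_1)\oplus P(x_2)$. The endomorphisms of $M$ are the maps
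\[m_1\mapsto\lambda m_1+\mu\, m_2\cdot x_2vy_1x_1,\qquad m_2\mapsto\lambda m_2 .\]
They form a local algebra of dimension two, so $M$ is indecomposable. The dimensions of $M$ at $x_1,x_2,y_1,y_2$ are $2,1,1,1$. Now (\ref{eq AR}) gives $\dim\Hom(M,\tau_AM)=2-(3-2)=1$. This disproves the conjecture of \cite{SS1} that indecomposable syzygies over dimer tree algebras are $\tau$-rigid.

\end{document}
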